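\documentclass[a4paper,11pt]{amsart}

\usepackage[text={400pt,660pt},centering]{geometry}
\usepackage{amsthm, amssymb, amsmath, mathrsfs}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\subset}{\subseteq}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ab}{\overline{\mathbf{a}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cu}{\square}
\newcommand{\Id}{\mathrm{Id}}

\title[Quasi-analyticity of the diffusion coefficients]{Quasi-analyticity of the diffusion coefficients for particle systems in continuous space}
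\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giunti, Gu, Mourrat and Nitzschner proved that the bulk diffusion matrix of a system of locally interacting Brownian particles is a $C^\infty$ function of the density. Under the same assumptions, we bound its $n$-th derivative by $C^n n! \log^n(e+n)$, uniformly in the density. The matrix is therefore quasi-analytic, and is determined at all densities by its Taylor series at density zero. For interactions of bounded influence, such as those involving a fixed number of nearest particles, we prove that it is real-analytic on $[0,\infty)$.

\bigskip

\noindent \textsc{MSC 2020:} 82C22, 35B27, 60K35, 26E10.

\medskip

\noindent \textsc{Keywords:} interacting particle system, bulk diffusion matrix, quasi-analyticity.
\end{abstract}
\maketitle

\section{Introduction}

Consider infinitely many Brownian particles in $\R^d$, the diffusivity of each being a uniformly elliptic function of the configuration within a fixed distance of it. The dynamics is in divergence form, so that all homogeneous Poisson measures are reversible, and in general it is of non-gradient type. The transport of mass on large scales is described by the \emph{bulk diffusion matrix} $\ab(\rho)$, where $\rho$ is the density of particles. This matrix is defined by a variational problem in infinitely many variables, and its regularity in $\rho$ is needed in proofs of hydrodynamic limits such as \cite{FUY}.

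Giunti, Gu, Mourrat and Nitzschner \cite[Theorem~2.3]{GGMN} proved that $\ab$ is infinitely differentiable, with each derivative bounded uniformly in $\rho$. The aim of this paper is to show that $\ab$ is much more rigid than a smooth function. With no additional assumption, we prove that
\begin{equation}\label{e.intro}
|\ab^{(n)}(\rho)| \le C^n \, n! \, \log^n(e+n) \qquad (n \ge 1, \ \rho \ge 0),
\end{equation}
and that the logarithm can be replaced by its square root away from $\rho = 0$. Functions satisfying \eqref{e.intro} have the unique continuation property. For a class of interactions that includes many natural examples, we remove the logarithm and obtain a holomorphic extension to an explicit neighborhood of $[0,\infty)$. We do not decide whether $\ab$ is analytic for every measurable interaction.

For lattice models, the smoothness of diffusion coefficients was obtained by duality in \cite{LOV, Ber}. In continuous space, the best bound on the growth of the derivatives that we know of is $C^n n!^2$, that is, Gevrey regularity of order~$2$. As reported in \cite{DG22}, the authors of \cite{GGMN} observed that their proof gives this bound if the constants are tracked. Duerinckx and Gloria \cite{DG22} proved Gevrey regularity of order~$2$ in a related but different problem, the homogenization of elliptic equations with Poisson inclusions. Earlier, they had proved analyticity in that setting under Bernoulli thinning of point processes with a bounded number of points per unit volume \cite{DG16}, a hypothesis that excludes Poisson processes. The bound \eqref{e.intro} implies Gevrey regularity of every order $s > 1$. No such Gevrey bound gives unique continuation, since each of these classes contains bump functions.

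The proofs in \cite{GGMN, DG16, DG22} proceed by induction on the order of the derivative, with an energy estimate at each step. We expand instead in the ellipticity contrast. In a finite volume, this writes the inverse of the diffusion matrix as a series whose $k$-th term is an entire function of the density, exponentially small in $k$ on $[0,\infty)$. The question becomes how far into the complex plane this smallness persists. Our main estimate bounds the $k$-th term by $k^{Ck} e^{Ck|z|}$ at every complex density $z$, uniformly in the volume. By a harmonic measure argument, the smallness then persists up to a distance of order $1/\log k$, which gives \eqref{e.intro}.

Several ingredients come from earlier work. From \cite{GGMN} we take the choice of a finite-volume problem whose optimizer does not depend on the density, and the calculus of difference operators, for which see also \cite{DG16}. The expansion in the contrast is classical in the theory of composites \cite{GP}. Bourgain \cite{Bou} used $L^p$ bounds on singular integrals, with $p$ close to $1$, to estimate the terms of such an expansion for a different purpose. Finally, unlike \cite{GGMN}, the proof of \eqref{e.intro} uses the algebraic rate of convergence of Giunti, Gu and Mourrat \cite{GGM}.

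\section{Statement of the main results}
\label{s.statements}

We work in the setting of \cite{GGMN}. A configuration $\mu$ is a locally finite sum of Dirac masses on $\R^d$, and $\E_\rho$ is the expectation under which $\mu$ is a Poisson process of intensity $\rho$. The model is specified by a measurable map $\ba_\circ$ from configurations to symmetric $d$-by-$d$ matrices, subject to two assumptions that are in force throughout.
\begin{itemize}
\item \emph{Ellipticity}: for some $\Lambda \in [1,\infty)$ and all $\mu$,
\begin{equation}\label{a.elliptic}
\Id \le \ba_\circ(\mu) \le \Lambda \, \Id.
\end{equation}
\item \emph{Locality}: with $B_{1/2}$ the centered ball of radius $1/2$, for all $\mu$,
\begin{equation}\label{a.local}
\ba_\circ(\mu) = \ba_\circ(\mu|_{B_{1/2}}).
\end{equation}
\end{itemize}
We write $\ba(\mu,x)$ for the value of $\ba_\circ$ at the translate of $\mu$ by $-x$. Matrices are given the operator norm.

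Let $\cu_m := (-3^m/2,3^m/2)^d$. The symmetric matrix $\ab_*(\cu_m,\rho)$ is defined by requiring that, for all $q \in \R^d$,
\begin{equation}\label{e.def.astar}
q \cdot \ab_*^{-1}(\cu_m,\rho) q = \sup_{u \in \mathscr H^1(\cu_m)} \E_\rho \left[ \frac{1}{\rho |\cu_m|} \int_{\cu_m} \left( 2 q \cdot \nabla u - \nabla u \cdot \ba \nabla u \right) \d \mu \right].
\end{equation}
Here $\nabla u(\mu,x)$ is the gradient of $u$ in the position of the particle $x$ of $\mu$, and $\mathscr H^1(\cu_m)$ is the corresponding Sobolev space without boundary condition. What we need about this problem is recalled in Subsection~\ref{ss.expansion}. One has $\Id \le \ab_*(\cu_m,\rho) \le \Lambda \Id$, and the bulk diffusion matrix is
\[
\ab(\rho) := \lim_{m \to \infty} \ab_*(\cu_m,\rho) \qquad (\rho > 0).
\]
By \cite[Theorem~2.1 and Section~5]{GGM}, see also \cite[(2.6)]{GGMN}, there are $\alpha(d,\Lambda,\rho) > 0$ and $C(d,\Lambda,\rho) < \infty$ such that, for all $m \ge 1$,
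\begin{equation}\label{e.rate}
|\ab_*(\cu_m,\rho) - \ab(\rho)| \le C 3^{-\alpha m}.
\end{equation}
We will not need to know how these constants depend on $\rho$.

It is convenient to label the particles. For $x \in \R^d$ and $y = (y_1,\ldots,y_n) \in (\R^d)^n$, let
\[
\ba_n(x,y) := \ba \Big( \delta_x + \sum_{i=1}^n \delta_{y_i}, x \Big).
\]
Write $[n] := \{1,\ldots,n\}$ and, for $S \subset [n]$, write $S^c := [n] \setminus S$ and $y_S := (y_i)_{i \in S}$. If $F = (F_n)_{n \ge 0}$ is a family of functions $F_n(x,y)$ that are symmetric in $y$, we drop the index $n$ when the argument determines it. For $E \subset [n]$, the mixed difference under removal of the particles in $E$ is
\begin{equation}\label{e.def.Delta}
\Delta_E F(x,y) := \sum_{S \subset E} (-1)^{|S|} F(x,y_{S^c}).
\end{equation}
We say that $\ba$ has \emph{bounded influence}, with constant $K > 0$, if for all $n \ge j \ge 1$ and almost all $(x,y) \in \R^d \times (\R^d)^n$,
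\begin{equation}\label{a.influence}
\sum_{E \subset [n], \ |E| = j} |\Delta_E \ba(x,y)|^2 \le K^j \, j!.
\end{equation}
The point is that the right side does not depend on $n$. We begin with this case, where the proof is shorter and the conclusion stronger.

\begin{theorem}[Analyticity under bounded influence]\label{t.analytic}
Assume \eqref{a.influence}, and let $\kappa := 1/(9K)$. Then $\ab^{-1}$ extends holomorphically to
\[
\Omega := \left\{ z \in \CC \ : \ (\operatorname{Im} z)^2 < \kappa \operatorname{Re} z + \kappa^2/4 \right\},
\]
and $|q \cdot \ab^{-1}(z) q| \le 2|q|^2$ for all $z \in \Omega$ and $q \in \R^d$. In particular, $\ab$ is real-analytic on $[0,\infty)$, and the Taylor series of $\ab^{-1}$ at zero converges to $\ab^{-1}(\rho)$ for $0 \le \rho < 1/(36K)$.
\end{theorem}

\begin{remark}
Here are two families of interactions with bounded influence.

(1) Suppose that $\ba_n(x,y)$ is determined by $x$ and the $M$ points $y_i$ nearest to $x$, in an arbitrary measurable way. This covers every $\ba_\circ$ that is constant when $\mu(B_{1/2}) > M$, such as the example $(1 + \mathbf 1_{\{\mu(B_{1/2}) = 1\}}) \Id$ given, up to scaling, in \cite{GGM}. Label the $y_i$ by increasing distance to $x$. If $|E| = j$ and $i := \max E \ge M + j$, then at least $M$ indices smaller than $i$ lie outside $E$, and the terms of \eqref{e.def.Delta} cancel in pairs. At most $\binom{M+j-1}{j} \le M^j$ sets $E$ remain, so \eqref{a.influence} holds with $K = 4 M \Lambda^2$.

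(2) Let $\ba_n(x,y) = \big(1 + (1 + \sum_i \phi(y_i - x))^{-1}\big) \Id$, where $\phi \ge 0$ is measurable and vanishes outside $B_{1/2}$. With $g_i := e^{-t \phi(y_i - x)}$, the nonconstant part is $\int_0^\infty e^{-t} \prod_i g_i \, \d t$. The numbers $|\Delta_E \prod_i g_i| = \prod_{i \in E} (1-g_i) \prod_{i \notin E} g_i$ sum to $1$ over $E \subset [n]$, so \eqref{a.influence} holds with $K = 1$.

The condition fails for $\ba_\circ(\mu) = (2 + (-1)^{\mu(B_{1/2})}) \Id$.
\end{remark}

The main result requires only \eqref{a.elliptic} and \eqref{a.local}. For $n \ge 0$ and $\rho > 0$, set
\begin{equation}\label{e.def.ell}
L_n := \log(e+n), \qquad \ell_n(\rho) := \min \left\{ L_n, \sqrt{1 + L_n/\rho} \right\}, \qquad \ell_n(0) := L_n.
\end{equation}

\begin{theorem}[Quasi-analyticity]\label{t.main}
The map $\ab$ extends to a $C^\infty$ function on $[0,\infty)$, and there is $C(d,\Lambda) < \infty$ such that, for all $n \ge 1$ and $\rho \ge 0$,
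\begin{equation}\label{e.main}
|\ab^{(n)}(\rho)| + |(\ab^{-1})^{(n)}(\rho)| \le n! \, \big( C \ell_n(\rho) \big)^n.
\end{equation}
The same bound holds with $\ab_*(\cu_m,\cdot)$ in place of $\ab$, for every $m \ge 1$.
\end{theorem}

For $|q| = 1$, the right side of \eqref{e.main} thus bounds the coefficient $c_n(\rho)$ of \cite[Theorem~2.3]{GGMN}, which is the $n$-th derivative of $q \cdot \ab^{-1} q$.

\begin{corollary}[Unique continuation]\label{c.unique}
Let $\ab_1$ and $\ab_2$ be the bulk diffusion matrices of two models satisfying \eqref{a.elliptic} and \eqref{a.local}. Suppose that they have the same Taylor series at one point of $[0,\infty)$, or that they agree on a set with an accumulation point in $[0,\infty)$. Then $\ab_1 = \ab_2$ on $[0,\infty)$. Moreover, for every model and every $q \in \R^d$, the function $q \cdot \ab(\cdot) q$ is either constant or has finitely many critical points in each bounded interval.
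\end{corollary}

Section~\ref{s.prelim} sets up the expansion in the contrast. Theorem~\ref{t.analytic} is proved in Section~\ref{s.analytic}, and Theorem~\ref{t.main} in Section~\ref{s.general}; these two sections are independent of each other. Section~\ref{s.unique} contains the proof of Corollary~\ref{c.unique}.

\section{Functional framework}
\label{s.prelim}

From now on, $q \in \R^d$ is a unit vector. For $m \ge 1$, we write $U := \cu_m$, $O := \cu_{m+1}$, and
\[
f_m(\rho) := q \cdot \ab_*^{-1}(\cu_m,\rho) q.
\]
By \eqref{a.local}, the particles outside $O$ play no role in \eqref{e.def.astar}.

\subsection{Fields}
Let $X_n$ be the space of square-integrable functions $U \times O^n \to \CC^d$ that are symmetric in the last $n$ variables. For $1 \le p \le 2$ and $F_n \in X_n$, let
\[
\|F_n\|_p^p := \frac 1 {|U|} \int_{U \times O^n} |F_n(x,y)|^p \, \d x \, \d y.
\]
Only the integral in $x$ is normalized. A \emph{field} is a sequence $F = (F_n)_{n \ge 0}$ with $F_n \in X_n$, such that $\|F_n\|_2$ grows at most exponentially in $n$. We also write $q$ for the constant field equal to $q$. For $\rho > 0$ and $z \in \CC$, define
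\begin{align}
\|F\|_{L^2(\rho)}^2 & := e^{-\rho|O|} \sum_{n \ge 0} \frac{\rho^n}{n!} \|F_n\|_2^2, \notag \\
\langle F \rangle_z & := e^{-z|O|} \sum_{n \ge 0} \frac{z^n}{n!} \frac 1 {|U|} \int_{U \times O^n} q \cdot F_n. \label{e.def.bracket}
\end{align}
The map $z \mapsto \langle F \rangle_z$ is entire. When $z = \rho$, these two quantities are the expectations of $|F|^2$ and of $q \cdot F$ for $x$ uniform in $U$ and $y$ a Poisson process of intensity $\rho$ in $O$. Hence
\begin{equation}\label{e.jensen}
|\langle F \rangle_\rho| \le \|F\|_{L^2(\rho)}, \qquad \|q\|_{L^2(\rho)} = 1.
\end{equation}
We use the operators $A : X_{n+1} \to X_n$ and $A^\dagger : X_n \to X_{n+1}$ given by
\[
A F(x,y) := \int_O F(x,y,y') \, \d y', \qquad A^\dagger F(x,y) := \sum_{i = 1}^{n+1} F(x,y_{[n+1] \setminus \{i\}}).
\]
The operator $A^\dagger$ is $n+1$ times the adjoint of $A$.

\subsection{The projection onto gradients}
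Let $\cG_n \subset X_n$ be the space of functions $\nabla_x u(x,y)$, where $u \in L^2(O^{n+1})$ is symmetric in \emph{all} its $n+1$ variables and its weak gradient in $x \in U$ belongs to $L^2(U \times O^n)$.

To describe the projection onto $\cG_n$, we freeze the particles outside $U$. Given $F \in X_n$, $1 \le j \le n+1$ and $w \in (O \setminus U)^{n+1-j}$, let $F^w$ be the vector field on the cube $U^j \subset \R^{dj}$ whose $i$-th block of $d$ components is
\[
F^w_i(x_1,\ldots,x_j) := F\big(x_i, (x_l)_{l \ne i}, w\big).
\]
By symmetry, these vector fields determine $F$. Let $\mathsf H$ be the orthogonal projection of $L^2(U^j;\CC^{dj})$ onto $\nabla H^1(U^j)$.

\begin{lemma}\label{l.G}
The space $\cG_n$ is closed, and the orthogonal projection $G$ of $X_n$ onto $\cG_n$ has the following properties.
\begin{enumerate}
\item For every $j$ and almost every $w$, we have $(GF)^w = \mathsf H F^w$.
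\item We have $GA = AG$ and $G A^\dagger = A^\dagger G$.
\item For $1 < p \le 2$ and $p' := p/(p-1)$,
\begin{equation}\label{e.Lp}
\|GF\|_p \le d^2 (n+1) (p')^2 \, \|F\|_p.
\end{equation}
\end{enumerate}
\end{lemma}

Part (2) is an operator counterpart of \cite[Proposition~3.3]{GGMN}.

\begin{proof}
\textit{Step 1: Identification of $G$.} Let $u^w \in H^1(U^j)$ be the mean-zero function with $\nabla u^w = \mathsf H F^w$. By uniqueness, it is symmetric in $(x_1,\ldots,x_j)$ and in $w$. These functions therefore define a symmetric function $u$ on $O^{n+1}$, which we set to zero when no point lies in $U$. By the Poincar\'e inequality, $u \in L^2(O^{n+1})$, so $\nabla_x u \in \cG_n$. If $\nabla_x v \in \cG_n$, then $v(\cdot,w) \in H^1(U^j)$ for almost every $w$, and by symmetry,
\[
\int_{U^j} (F_1^w - \nabla_{x_1} u^w) \cdot \nabla_{x_1} \overline{v}(\cdot,w) = \frac 1 j \int_{U^j} (F^w - \nabla u^w) \cdot \nabla \overline{v}(\cdot,w) = 0.
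\]
Thus $F - \nabla_x u$ is orthogonal to $\cG_n$. This proves that $\cG_n$ is closed, and gives (1).

\textit{Step 2: Commutation.} If $u$ is symmetric in $n+2$ variables, its integral in the last one is symmetric in the others. Hence $A \cG_{n+1} \subset \cG_n$. If $u$ is symmetric in $n+1$ variables, then
\[
\widetilde u(x_0,\ldots,x_{n+1}) := \sum_{i = 0}^{n+1} u\big((x_l)_{l \ne i}\big)
\]
is symmetric. The term $i = 0$ does not depend on $x_0$, so $\nabla_{x_0} \widetilde u = A^\dagger \nabla_x u$. Hence $A^\dagger \cG_n \subset \cG_{n+1}$. Taking adjoints, we see that $A$ and $A^\dagger$ also preserve the orthogonal complements, and (2) follows.

\textit{Step 3: The $L^p$ bound.} The Riesz transforms $R_\beta$ on $\R^D$ have $L^p$ norm $\cot(\pi/2p') \le p'$ in every dimension $D$, by \cite{IM}. The symbol $-i\xi_\beta/|\xi|$, set to zero at the origin, is everywhere the limit of its averages over small balls. By de Leeuw's theorem \cite{dL}, the same upper bound therefore holds on a cubic torus of any size.

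Let $D := dj$. Extend $u^w$ by even reflection across the faces of $U^j$. Extend the $\beta$-th scalar component $F^w_{(\beta)}$ of $F^w$ oddly in the $\beta$-th coordinate, and evenly in the others. On the torus of side $2 \cdot 3^m$, we then have $\nabla \cdot \nabla u^w = \nabla \cdot F^w$, and therefore
\[
\partial_\alpha u^w = - \sum_{\beta = 1}^{D} R_\alpha R_\beta F^w_{(\beta)}.
\]
All the blocks $F_i^w$ have the same $L^p$ norm. Summing over $1 \le \alpha \le d$ gives
\[
\|\nabla_{x_1} u^w\|_{L^p(U^j)} \le d \cdot dj \, (p')^2 \, \|F_1^w\|_{L^p(U^j)}.
\]
To obtain \eqref{e.Lp}, use $j \le n+1$, take the $p$-th power, integrate in $w$, and sum over the possible sets of indices $i$ with $y_i \in U$.
\end{proof}

We let $G$ act on fields componentwise. It is a contraction for each of the norms $\|\cdot\|_{L^2(\rho)}$.

\subsection{Expansion in the contrast}
\label{ss.expansion}
We use the following facts from \cite[Subsection~3.3 and Lemma~3.1]{GGMN}. The supremum in \eqref{e.def.astar} is attained at a function $\psi$ that does not depend on $\rho$. When there are $j$ particles $x_1,\ldots,x_j$ in $U$ and the others are frozen, $\psi$ is the mean-zero element of $H^1(U^j)$ such that
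\begin{equation}\label{e.EL}
\int_{U^j} \sum_{i = 1}^j \big( \ba(\mu,x_i) \nabla_{x_i} \psi - q \big) \cdot \nabla_{x_i} v = 0 \qquad \text{for all } v \in H^1(U^j).
\end{equation}
Moreover,
\begin{equation}\label{e.energy}
f_m(\rho) = \E_\rho \left[ \frac 1 {\rho|U|} \int_U q \cdot \nabla \psi \, \d \mu \right].
\end{equation}

Let $\bb := \Id - \Lambda^{-1} \ba$, acting on fields by multiplication. Then $0 \le \bb \le \theta \, \Id$, where $\theta := 1 - \Lambda^{-1} \le e^{-1/\Lambda}$. The objects that we study are the entire functions
\begin{equation}\label{e.def.t}
t_{k,m}(z) := \big\langle (G \bb)^k q \big\rangle_z \qquad (k \ge 0).
\end{equation}

\begin{lemma}\label{l.expansion}
We have $t_{0,m} = 1$ and
\begin{equation}\label{e.real}
|t_{k,m}(\rho)| \le \theta^k \qquad (\rho \ge 0).
\end{equation}
The function $f_m$ extends to an entire function, and
\begin{equation}\label{e.expansion}
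f_m = \frac 1 \Lambda \sum_{k \ge 0} t_{k,m} \qquad \text{locally uniformly in } \CC.
\end{equation}
For $s \in [0,1/2]$, the coefficient $2(\Id - s \bb)$ satisfies \eqref{a.local}, and \eqref{a.elliptic} with $\Lambda = 2$. The analogue of $f_m$ for this coefficient is $\frac 1 2 \sum_{k \ge 0} s^k t_{k,m}$.
\end{lemma}

\begin{proof}
The operator $G\bb$ has norm at most $\theta$ on $X_n$. By the Cauchy--Schwarz inequality, $\|((G\bb)^k q)_n\|_1 \le \theta^k |O|^n$, and so
\[
|t_{k,m}(z)| \le \theta^k e^{(|z| - \operatorname{Re} z)|O|}.
\]
This gives \eqref{e.real} and the convergence of the series.

Let $V_n(x,y) := \nabla \psi(\delta_x + \sum_i \delta_{y_i},x)$, so that $V_n \in \cG_n$. The constant $q$ also belongs to $\cG_n$, being the gradient of $\sum_{i=0}^n (q \cdot x_i) \mathbf 1_U(x_i)$. By \eqref{e.EL} and Lemma~\ref{l.G}(1), we have $G \ba V = q$. This reads $V - G \bb V = \Lambda^{-1} q$, so
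\[
V = \Lambda^{-1} \sum_{k \ge 0} (G\bb)^k q.
\]
Mecke's formula turns \eqref{e.energy} into $f_m(\rho) = \langle V \rangle_\rho$, which proves \eqref{e.expansion}. For the coefficient $2(\Id - s\bb)$, the equation becomes $V - s G \bb V = q/2$, and the same argument applies.
\end{proof}

\section{Analyticity under bounded influence}
\label{s.analytic}

In this section we prove Theorem~\ref{t.analytic}. A change of density by $w \in \CC$ is implemented by the operator
\[
S_w := e^{-w|O|} \sum_{j \ge 0} \frac{w^j}{j!} A^j.
\]
Since $\|(A^j F)_n\|_2 \le |O|^{j/2} \|F_{n+j}\|_2$, it maps fields to fields, and $S_{z+w} = S_z S_w$. Observe that $\langle F \rangle_z$ is the average of $q \cdot (S_z F)_0$ over $U$. With Lemma~\ref{l.G}(2), this gives
\begin{equation}\label{e.shift}
\langle F \rangle_{\rho + w} = \langle S_w F \rangle_\rho, \qquad S_w G = G S_w, \qquad S_w q = q.
\end{equation}
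It remains to move $S_w$ past $\bb$. For $j \ge 0$, define
\[
(B_j F)_n(x,y) := \int_{O^j} \Delta_{\{n+1,\ldots,n+j\}} \bb(x,y,y') \, F_{n+j}(x,y,y') \, \d y'.
\]
In particular, $B_0 = \bb$.

\begin{lemma}\label{l.B}
For every field $F$ and every $w \in \CC$, we have, in each $X_n$,
\begin{equation}\label{e.intertwine}
S_w (\bb F) = \sum_{j \ge 0} \frac{w^j}{j!} B_j S_w F.
\end{equation}
If \eqref{a.influence} holds, then for all $j \ge 1$ and $\rho > 0$,
\begin{equation}\label{e.Bj}
\|B_j F\|_{L^2(\rho)} \le \Lambda^{-1} j! \, (K/\rho)^{j/2} \, \|F\|_{L^2(\rho)}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{a.local}, the integrand defining $B_j F$ vanishes unless $y' \in (x + B_{1/2})^j$, a set of volume at most $1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e.Bj.CS}
\|(B_j F)_n\|_2^2 \le \frac 1 {|U|} \int_{U \times O^{n+j}} |\Delta_{\{n+1,\ldots,n+j\}} \bb|^2 \, |F_{n+j}|^2 \le 4^j \|F_{n+j}\|_2^2.
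\end{equation}
Let $y' \in O^l$. By inclusion--exclusion, $\bb(x,y,y')$ is the sum over $E \subset [l]$ of the mixed difference of $\bb$ at $(x,y,y'_E)$ under removal of the particles $y'_E$. Multiplying by $F(x,y,y')$ and integrating in $y'$, we get
\[
A^l (\bb F) = \sum_{j = 0}^l \binom l j B_j A^{l-j} F.
\]
We multiply by $e^{-w|O|} w^l/l!$ and sum over $l$. The double series converges absolutely in $X_n$ by \eqref{e.Bj.CS}, and rearranging it gives \eqref{e.intertwine}.

By symmetry, the integral in \eqref{e.Bj.CS} is unchanged if $\{n+1,\ldots,n+j\}$ is replaced by any $E \subset [n+j]$ with $|E| = j$. For $j \ge 1$, we have $\Delta_E \bb = -\Lambda^{-1} \Delta_E \ba$. Averaging over $E$ and using \eqref{a.influence}, we obtain
\[
\frac{\rho^n}{n!} \|(B_j F)_n\|_2^2 \le \frac{\rho^n}{n!} \binom{n+j}{j}^{-1} \frac{K^j j!}{\Lambda^2} \|F_{n+j}\|_2^2 = \frac{K^j j!^2}{\Lambda^2 \rho^j} \, \frac{\rho^{n+j}}{(n+j)!} \|F_{n+j}\|_2^2.
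\]
Summing over $n$ gives \eqref{e.Bj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.analytic}]
Let $\rho > 0$ and $|w| < \sqrt{\kappa \rho} = \frac 1 3 \sqrt{\rho/K}$. By \eqref{e.Bj}, the series $\bb_w := \sum_j w^j B_j/j!$ converges in the operator norm associated with $\|\cdot\|_{L^2(\rho)}$, and its norm is at most
\[
\theta + \Lambda^{-1} \sum_{j \ge 1} 3^{-j} = 1 - \frac 1 {2\Lambda}.
\]
By \eqref{e.shift} and \eqref{e.intertwine}, we have $t_{k,m}(\rho + w) = \langle (G \bb_w)^k q \rangle_\rho$. It follows from \eqref{e.jensen} that $|t_{k,m}(\rho + w)| \le (1 - \frac 1 {2\Lambda})^k$, and then from \eqref{e.expansion} that $|f_m(\rho + w)| \le 2$.

If $z \in \Omega$, then $\rho := \operatorname{Re} z + \kappa/2$ is positive and $|z - \rho|^2 < \kappa \rho$. Hence $|f_m| \le 2$ on $\Omega$, for every $m$. The functions $f_m$ converge to $q \cdot \ab^{-1} q$ on $(0,\infty)$, so by Vitali's theorem they converge locally uniformly on $\Omega$ to a holomorphic function bounded by $2$. Polarization in $q$ gives the extension of $\ab^{-1}$. On $[0,\infty)$, this matrix is at least $\Lambda^{-1} \Id$, so its inverse is real-analytic there. Finally, $\Omega$ contains the disc $\{|z| < \kappa/4\}$.
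\end{proof}

\section{Quasi-analyticity in the general case}
\label{s.general}

We now drop the assumption \eqref{a.influence} and prove Theorem~\ref{t.main}. Unless stated otherwise, the constants $c, C \in (0,\infty)$ in this section depend only on $d$.

\subsection{Main strategy}
Without \eqref{a.influence}, the operators $B_j$ need not be bounded, because arbitrarily many particles may lie in $x + B_{1/2}$. The substitute for Lemma~\ref{l.B} is the following growth bound. Recall that $L_k = \log(e+k)$.

\begin{proposition}[Key estimate]\label{p.key}
There is $C_0(d) < \infty$ such that, for all $k, m \ge 1$ and $z \in \CC$,
\begin{equation}\label{e.key}
|t_{k,m}(z)| \le \exp \big( C_0 k (L_k + |z|) \big).
\end{equation}
Moreover, $t_{k,m}$ converges locally uniformly in $\CC$ as $m \to \infty$.
\end{proposition}

On $[0,\infty)$, this is far weaker than \eqref{e.real}. What matters is that the exponential type is linear in $k$, and that the prefactor costs only a power of $k$ for each application of $G$.

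In Subsection~\ref{ss.fixed}, we prove \eqref{e.key} up to a factor $m^{3k}$, by estimating the Taylor coefficients of $t_{k,m}$ at zero. In Subsection~\ref{ss.uniform}, we remove this factor using \eqref{e.rate}. In Subsection~\ref{ss.decay}, we interpolate between \eqref{e.key} and \eqref{e.real}. The theorem then follows from Cauchy's estimates.

\subsection{Growth in a fixed volume}
\label{ss.fixed}

\begin{lemma}\label{l.fixed}
For all $k, m \ge 1$ and $z \in \CC$,
\begin{equation}\label{e.fixed}
|t_{k,m}(z)| \le (Ckm)^{3k} e^{6k|z|}.
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1: Cluster functions.} For a field $F$, let $\widehat F_n := \Delta_{[n]} F \in X_n$. Expanding the factor $e^{-z|O|}$ in \eqref{e.def.bracket} and collecting powers of $z$, we find
\begin{equation}\label{e.cluster}
\langle F \rangle_z = \sum_{n \ge 0} \frac{z^n}{n!} \frac 1 {|U|} \int_{U \times O^n} q \cdot \widehat F_n.
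\end{equation}
Since $\widehat F_n = \sum_{j \le n} \frac{(-1)^j}{j!} (A^\dagger)^j F_{n-j}$, Lemma~\ref{l.G}(2) gives
\begin{equation}\label{e.hat.G}
(\widehat{GF})_n = G \widehat F_n.
\end{equation}
By inclusion--exclusion, $F(x,y_{S^c}) = \sum_{S \subset E \subset [n]} \widehat F(x,y_{E^c})$. Inserting this in the definition of $\widehat{\bb F}$ yields the Leibniz rule (compare \cite[Proposition~5.1]{GGMN})
\[
(\widehat{\bb F})_n(x,y) = \sum_{E \subset [n]} \Delta_E \bb(x,y) \, \widehat F(x,y_{E^c}).
\]
We have $|\Delta_E \bb| \le 2^{|E|}$, and $\Delta_E \bb(x,y)$ vanishes unless $y_i \in x + B_{1/2}$ for all $i \in E$. Integrating first in $y_E$ and using $|B_{1/2}| \le 1$, we obtain, for $1 \le p \le 2$,
\begin{equation}\label{e.hat.b}
\|(\widehat{\bb F})_n\|_p \le \sum_{j = 0}^n \binom n j 2^{n-j} \|\widehat F_j\|_p.
\end{equation}

\textit{Step 2: Iteration in $L^p$.} Fix $n \ge 0$ and $p \in (1,2]$. Let $\Gamma := d^2 (n+1) (p')^2$ and $F^k := (G\bb)^k q$. We claim that
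\begin{equation}\label{e.iterate}
\|(\widehat{F^k})_j\|_p \le \Gamma^k (2k)^j \qquad (k \ge 0, \ 0 \le j \le n),
\end{equation}
with $0^0 = 1$. This holds for $k = 0$, since $\widehat q_0 = q$ and $\widehat q_j = 0$ for $j \ge 1$. If it holds for $k$, then \eqref{e.hat.G}, \eqref{e.Lp} and \eqref{e.hat.b} give
\[
\|(\widehat{F^{k+1}})_j\|_p \le \Gamma^{k+1} \sum_{i = 0}^j \binom j i 2^{j-i} (2k)^i = \Gamma^{k+1} (2k+2)^j.
\]

\textit{Step 3: Choice of $p$.} By \eqref{e.cluster}, H\"older's inequality and \eqref{e.iterate},
\[
|t_{k,m}^{(n)}(0)| \le \|(\widehat{F^k})_n\|_1 \le |O|^{n/p'} \, \Gamma^k (2k)^n.
\]
Choose $p' := 2d(n+1)(m+1)$. Since $|O| = 3^{d(m+1)}$, we have $|O|^{n/p'} \le \sqrt 3$, while $\Gamma \le 16 d^4 m^2 (n+1)^3$. We also have $(n+1)^{3k} \le (3k)! \, e^{n+1}$. As $2e \le 6$, it follows that
\[
|t_{k,m}^{(n)}(0)| \le (Ckm)^{3k} (6k)^n \qquad (k \ge 1, \ n \ge 0).
\]
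Summing the Taylor series proves \eqref{e.fixed}.
\end{proof}

\subsection{Uniformity in the volume}
\label{ss.uniform}

The bound \eqref{e.fixed} grows polynomially in $m$, whereas the error in \eqref{e.rate} decays exponentially. We transfer this decay to each term of the expansion, and then to complex densities. The tool is the two-constants theorem \cite[Section~4.3]{Ran}, in the following form.

\begin{lemma}\label{l.two}
Let $D \subset \CC$ be an open disc, $J \subset D$ a compact segment of positive length, and $D' \subset D$ a compact set. There is $\gamma = \gamma(D,J,D') > 0$ with the following property. If $h$ is holomorphic in $D$, with $|h| \le M$ on $D$ and $|h| \le \varepsilon M$ on $J$ for some $\varepsilon \in (0,1]$, then $|h| \le \varepsilon^\gamma M$ on $D'$.
\end{lemma}

One may take for $\gamma$ the minimum over $D'$ of the harmonic measure of $J$ in $D \setminus J$, extended by $1$ on $J$.

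\begin{proof}[Proof of Proposition~\ref{p.key}]
Write $\delta_{k,m} := t_{k,m+1} - t_{k,m}$.

\textit{Step 1: A uniform rate on some interval.} For an integer $N \ge 1$, let $Z_N$ be the set of $\rho \in [1,2]$ such that
\begin{equation}\label{e.baire}
|\ab_*^{-1}(\cu_{m+1},\rho) - \ab_*^{-1}(\cu_m,\rho)| \le N e^{-m/N}
\end{equation}
for all $m \ge 1$ and all coefficients satisfying \eqref{a.elliptic} and \eqref{a.local} with $\Lambda = 2$. By Lemma~\ref{l.expansion}, the left side is continuous in $\rho$, so $Z_N$ is closed. By \eqref{e.rate} and the bound $\ab_* \ge \Id$, the sets $Z_N$ cover $[1,2]$. By Baire's theorem, one of them contains a compact interval $I$ of positive length. We fix such $N$ and $I$, which depend only on $d$.

\textit{Step 2: A rate for each term.} Fix $\rho \in I$, and let $h(s) := \sum_{k} s^k \delta_{k,m}(\rho)$. By \eqref{e.real}, this function is holomorphic and bounded by $8$ on $\{|s| < 3/4\}$. By the last part of Lemma~\ref{l.expansion} and \eqref{e.baire}, we have $|h| \le 2N e^{-m/N}$ on $[0,1/2]$. Lemma~\ref{l.two}, with $M = 8N$, gives $|h| \le C e^{-cm}$ on $\{|s| \le 1/2\}$. By Cauchy's estimates,
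\begin{equation}\label{e.rate.I}
|\delta_{k,m}(\rho)| \le C 2^k e^{-cm} \qquad (\rho \in I).
\end{equation}

\textit{Step 3: Complex densities.} Let $M := (Ckm)^{3k}$. If $C$ is large enough, then \eqref{e.fixed} and \eqref{e.rate.I} give
\[
|\delta_{k,m}(z)| \le M e^{6k|z|} \quad \text{on } \CC, \qquad |\delta_{k,m}| \le M e^{-cm} \quad \text{on } I.
\]
We apply Lemma~\ref{l.two} with $D = \{|z| < 3\}$ and $J = I$. After decreasing $c$, we obtain $|\delta_{k,m}| \le M e^{18k} e^{-cm}$ on the closed unit disc.

Now let $R \ge 2$, and apply Hadamard's three-circles theorem with radii $1$, $R$ and $2R$. On the outer circle, $|\delta_{k,m}| \le M e^{12kR}$. On the inner circle, $|\delta_{k,m}| \le M e^{12kR} e^{-cm}$, and this bound enters with the exponent $\log 2/\log(2R) \ge 1/R$. Hence
\[
\sup_{|z| \le R} |\delta_{k,m}(z)| \le (Ckm)^{3k} e^{12kR} e^{-cm/R}.
\]
Since $m^{3k} \le (3k)! \, (2R/c)^{3k} e^{cm/(2R)}$ and $\sum_{m \ge 1} e^{-cm/(2R)} \le 2R/c$, we conclude that
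\begin{align*}
\sum_{m \ge 1} \sup_{|z| \le R} |\delta_{k,m}(z)| & \le (Ck)^{3k} \, (3k)! \, (2R/c)^{3k+1} e^{12kR} \\
& \le \exp \big( Ck(L_k + R) \big).
\end{align*}
This proves the convergence. Taking $R = \max(2,|z|)$ and bounding $t_{k,1}$ by \eqref{e.fixed}, we obtain \eqref{e.key}.
\end{proof}

\subsection{Decay near the positive axis}
\label{ss.decay}

Recall the definition \eqref{e.def.ell} of $\ell_k(\rho)$.

\begin{lemma}\label{l.decay}
There is $c_0(d,\Lambda) > 0$ such that, for all $k \ge 0$, $m \ge 1$, $\rho \ge 0$ and $z \in \CC$,
\[
|z - \rho| \le \frac{c_0}{\ell_k(\rho)} \quad \implies \quad |t_{k,m}(z)| \le e^{-k/(2\Lambda)}.
\]
\end{lemma}

\begin{proof}
Since $t_{0,m} = 1$, we may assume that $k \ge 1$. We use the variable $\lambda = \sqrt z$, in which \eqref{e.real} holds on the whole real line. Let
\[
h(\lambda) := \log |t_{k,m}(\lambda^2)| + k/\Lambda, \qquad R := \sqrt{L_k + \rho} \ge 1.
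\]
The function $h$ is subharmonic or identically $-\infty$, and $h \le 0$ on $\R$. On the disc $\{|\lambda - \sqrt \rho| \le R\}$ we have $|\lambda| \le 2R$, so \eqref{e.key} gives $h \le C_1 k R^2$ there, with $C_1 := 5C_0 + 1$.

The real axis cuts this disc into two half-discs. In either one, with $w := (\lambda - \sqrt \rho)/R$, the harmonic measure of the semicircle seen from $\lambda$ is
\[
\frac 2 \pi \left| \arg \frac{1+w}{1-w} \right| \le \frac 4 \pi \arcsin |w| \le 2|w|.
\]
By the maximum principle, $h(\lambda) \le 2 C_1 k R \, |\lambda - \sqrt \rho|$ on the disc. With $c_1 := 1/(4 C_1 \Lambda) \le 1$ and $r := c_1/R$, it follows that
\begin{equation}\label{e.lambda}
|\lambda - \sqrt \rho| \le r \quad \implies \quad |t_{k,m}(\lambda^2)| \le e^{-k/(2\Lambda)}.
\end{equation}

Given $z$, choose a square root $\lambda$ with $\operatorname{Re} \lambda \ge 0$. Then $|\lambda + \sqrt \rho|$ is at least $|\lambda - \sqrt \rho|$ and at least $\sqrt \rho$. Since $|z - \rho| = |\lambda - \sqrt \rho| \, |\lambda + \sqrt \rho|$, the condition in \eqref{e.lambda} holds as soon as
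\[
|z - \rho| \le \max \{ r^2, r \sqrt \rho \} = \max \left\{ \frac{c_1^2}{L_k + \rho}, \ c_1 \sqrt{\frac{\rho}{L_k + \rho}} \right\}.
\]
The right side is at least $c_1^2/(2L_k)$: use the first term if $\rho \le L_k$, and the second otherwise. For $\rho > 0$, it is also at least $c_1 (1 + L_k/\rho)^{-1/2}$. We may therefore take $c_0 := c_1^2/2$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{t.main}]
\textit{Step 1: Bounds in finite volume.} Let $n \ge 1$ and $\rho \ge 0$. By \eqref{e.expansion}, Lemma~\ref{l.decay} and Cauchy's estimates,
\[
|f_m^{(n)}(\rho)| \le \frac{n!}{\Lambda \, c_0^n} \sum_{k \ge 0} \ell_k(\rho)^n e^{-k/(2\Lambda)}.
\]
From $e + k \le (e+n)(1 + k/n)$, we get $L_k \le (1 + k/n) L_n$, and thus $\ell_k(\rho) \le (1 + k/n) \ell_n(\rho)$. Moreover,
\[
\Big( 1 + \frac k n \Big)^n \le (4\Lambda)^n \Big( 1 + \frac k {4 \Lambda n} \Big)^n \le (4\Lambda)^n e^{k/(4\Lambda)}.
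\]
Since $\sum_{k \ge 0} e^{-k/(4\Lambda)} \le 5\Lambda$, we obtain, with $C_2 := 20\Lambda/c_0$,
\begin{equation}\label{e.fm}
|f_m^{(n)}(\rho)| \le n! \, \big( C_2 \ell_n(\rho) \big)^n.
\end{equation}

\textit{Step 2: The limit.} For each $n$, the bound \eqref{e.fm} is uniform in $m$ and $\rho$. The functions $f_m$ are bounded by $1$ on $[0,\infty)$ and converge pointwise on $(0,\infty)$. By the Arzel\`a--Ascoli theorem, they converge with all their derivatives, locally uniformly on $[0,\infty)$. The limit is a smooth extension of $q \cdot \ab^{-1} q$ that satisfies \eqref{e.fm}. The matrices are real and symmetric, and the unit vector $q$ is arbitrary. Hence the right side of \eqref{e.fm} bounds the $n$-th derivatives of $\ab^{-1}$ and of $\ab_*^{-1}(\cu_m,\cdot)$.

\textit{Step 3: Inversion.} Fix $n \ge 1$ and $\rho \ge 0$, and let
\[
P(w) := \sum_{j = 0}^n \frac{w^j}{j!} (\ab^{-1})^{(j)}(\rho).
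\]
We have $\ell_j(\rho) \le \ell_n(\rho)$ for $j \le n$. On the disc $|w| \le (4 \Lambda C_2 \ell_n(\rho))^{-1}$, Step~2 therefore gives $|P(w) - P(0)| \le 1/(2\Lambda)$. As $|P(0)^{-1}| \le \Lambda$, the matrix $P(w)$ is invertible on this disc, with $|P(w)^{-1}| \le 2\Lambda$. The $n$-th derivative of $P^{-1}$ at zero is $\ab^{(n)}(\rho)$, so
\[
|\ab^{(n)}(\rho)| \le 2 \Lambda \, n! \, \big( 4 \Lambda C_2 \ell_n(\rho) \big)^n.
\]
The same argument applies to $\ab_*(\cu_m,\cdot)$.
\end{proof}

\section{Unique continuation in the density}
\label{s.unique}

We use the following case of the Denjoy--Carleman theorem \cite[Theorem~1.3.8]{Hor}, which applies because $\sum_n 1/(n L_n) = \infty$. If a smooth function $h$ on an interval satisfies $|h^{(n)}| \le n! \, (C L_n)^n$ for all $n \ge 1$, and vanishes to infinite order at one point, then $h = 0$. The point may be an endpoint, as one sees by extending $h$ by zero.

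\begin{proof}[Proof of Corollary~\ref{c.unique}]
By Theorem~\ref{t.main}, each entry of $\ab_1 - \ab_2$ satisfies these bounds on $[0,\infty)$. Under either hypothesis, it vanishes to infinite order at some point; in the second case this follows from Rolle's theorem. Hence $\ab_1 = \ab_2$.

If the critical points of $g := q \cdot \ab q$ accumulate at $\rho_0 \in [0,\infty)$, then $g'$ vanishes to infinite order at $\rho_0$. So does $g - g(\rho_0)$, and $g$ is constant.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{t.main} also gives a way of summing the low-density expansion at every density. By Proposition~\ref{p.key}, the limits $\gamma_{k,n} := \lim_{m \to \infty} t_{k,m}^{(n)}(0)$ exist, and for each $k$ they are the derivatives at zero of the entire function $\lim_{m} t_{k,m}$. By \eqref{e.cluster}, the number $\gamma_{k,n}$ involves only systems of at most $n+1$ particles. Using \eqref{e.real} to pass to the limit in \eqref{e.expansion}, we obtain
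\[
q \cdot \ab^{-1}(\rho) q = \frac 1 \Lambda \sum_{k \ge 0} \bigg( \sum_{n \ge 0} \gamma_{k,n} \frac{\rho^n}{n!} \bigg) \qquad \text{for every } \rho \ge 0.
\]
The $k$-th term of the outer sum is at most $\theta^k$ in absolute value.
\end{remark}

\end{document}
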